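\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\lid}{\mathfrak l}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{defi}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}

\title{Contraction of Ideals of Linear Partial Difference Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be a left ideal of linear operators in several variables, built from
shifts, $q$-shifts and derivations, with rational function coefficients.
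We give an algorithm that finds generators for the ideal of all elements of $I$
with polynomial coefficients. No restriction is placed on the number of
variables or on the rank of $I$. It follows that one can decide whether $I$
contains a nonzero operator free of prescribed variables. We also prove
Krattenthaler's conjecture on recurrences over $\Z$ with leading coefficient $n$.
\end{abstract}

\section{Introduction}
A function of several variables is often represented by the linear equations it
satisfies. Rational coefficients make such equations easy to manipulate, but
polynomial coefficients are needed to eliminate a variable or to use an equation
at every point. Clearing denominators in a basis does not give all equations with
polynomial coefficients. The missing ones are those that remove apparent
singularities.

Let $K$ be an explicitly given finitely generated field of characteristic $0$, and
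let $R=K[z_1,\dots,z_r]$. Each variable $z_i$ carries at most one operator: the
shift $z_i\mapsto z_i+1$, the $q$-shift $z_i\mapsto qz_i$, or the derivation
$\partial_i$. Here $q\in K^*$ is not a root of unity, and we assume that equations
$q^k=c$ can be solved for $k\in\Z$, as is clear if $q$ is rational or an
indeterminate. Denote the shifts and $q$-shifts by $E_1,\dots,E_m$. Let $A$ be the
algebra generated by $R$, by these operators, and possibly by the inverses of some
of the $E_i$. Put $A(z)=K(z_1,\dots,z_r)\otimes_RA$. All modules are left modules.

\begin{defi}
The {\em contraction} of a submodule $I\subset A(z)^s$ is $I\cap A^s$.
\end{defi}

\begin{defi}
For an $A$-module $N$, let $\tor(N)$ be the set of elements killed by some nonzero
$c\in R$. The {\em closure} $\cl(J)$ of a submodule $J\subset A^s$ is the preimage
of $\tor(A^s/J)$.
\end{defi}

The set $\tor(N)$ is a submodule: if $c$ kills $y$, then a shift of $c$ kills
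$E_i^{\pm1}y$, and $c^2$ kills $\partial_iy$. If $J$ is obtained by clearing
denominators in generators of $I$, then $I\cap A^s=\cl(J)$.

The {\em contraction problem} asks for an algorithm that computes $I\cap A^s$. It
arises in the work of Chyzak and Salvy on creative telescoping \cite{CS}. For
derivations alone it was solved by Tsai \cite{Ts1,Ts2}. It is also solved for one
shift or $q$-shift \cite{Zh1,KZ}. The case of several variables is left open in
\cite{Zh2}, and we know of no earlier algorithm even for two shifts and ideals of
finite rank. We solve the problem for all the algebras above
(Theorem~\ref{main}).

The idea comes from the desingularization of an ordinary difference operator by
Abramov, Barkatou and van Hoeij \cite{ABH}. They study a singular point locally,
by expanding at $z+\varepsilon$, and follow it along its orbit under the shift.
Only finitely many points of the orbit are singular, so the dispersion bounds the
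order of a multiple that removes the apparent singularities.

Three things go wrong in several variables. The singular points in an orbit form
an arbitrary Diophantine set (Example~\ref{exD}). Missing operators may be
invisible at the generic points of all hypersurfaces (Example~\ref{exP}). And a
singular locus may be invariant under some shifts. We therefore replace singular
points by associated primes, and expansion in $\varepsilon$ by localization. We
then measure dispersion modulo the stabilizer of the prime
(Proposition~\ref{disp}).

Section~\ref{appl} gives two decision procedures. It also proves a conjecture of
Krattenthaler about contraction over $\Z$, special cases of which were checked in
\cite{Zh1} (Theorem~\ref{kratt}). One step of the algorithm needs an extra
argument when derivations are present, and this is given in the appendix.

\section{The ideals $\lid(\mu)$ and the sets $D(\p,\p')$}
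\subsection{Standard algebras}
\begin{defi}
A $K$-algebra $B$ with generators $u_1,\dots,u_p$ is {\em standard} if the
monomials $u_1^{a_1}\cdots u_p^{a_p}$ form a $K$-basis, and for all $i<j$ there is
$c_{ij}\in K^*$ with
$$u_ju_i-c_{ij}u_iu_j\in K+Ku_i+Ku_j .$$
\end{defi}

Applying a relation to a word permutes or deletes letters. So the product of two
monomials is a nonzero multiple of their commutative product plus a combination
of its proper divisors. Hence $B$ is of solvable type for every monomial order,
and any subset of the generators generates a standard algebra. We use the
following facts from \cite{KW,BGV}: $B$ is a Noetherian domain, and Gr\"obner
bases, membership and intersections of submodules of $B^s$ are computable.
Modules are given by finite presentations $B^s/J$, with basis vectors $e_l$.

Without inverses, $A$ is standard. If $E_i^{-1}\in A$, we replace it by a new
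generator $\bar E_i$ that commutes with $E_i$. Then $A$ is the quotient of a
standard algebra by the central elements $E_i\bar E_i-1$, and we regard
$A$-modules as modules over that algebra.

Suppose that the generators of $B$ are divided into {\em inner} and {\em outer}
ones, and let $B'$ be generated by the inner ones. The span $B^s_d$ of the
monomials of outer degree at most $d$ is a free $B'$-module of finite rank. For
$N=B^s/J$, let $N_d$ be the image of $B^s_d$ in $N$.

\begin{Proposition}\label{elim}
Generators of the $B'$-module $J\cap B_d^s$, and hence a presentation of $N_d$,
can be computed.
\end{Proposition}
\pf Take a Gr\"obner basis $G$ of $J$ for an order that compares outer degrees
first. Reduction of an element of $J\cap B^s_d$ only subtracts scalar multiples of
$wvg$, where $g\in G$, $w$ is an inner monomial, $v$ is an outer monomial, and
$vg\in B^s_d$. These finitely many $vg$ are the required generators.\qed

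\begin{Proposition}\label{normal}
Let $w\in B$ be nonzero, with $wB=Bw$. Then the kernel of $w$ on $B^s/J$ is a
computable submodule.
\end{Proposition}
\pf The set $wB^s$ is the submodule generated by the $we_l$. Compute generators of
$J\cap wB^s$, and write them as $wP_i$ by division. Since $BwP_i=wBP_i$ and $B$ is
a domain, $\{P: wP\in J\}=\sum BP_i$.\qed

\subsection{The ideals $\lid(\mu)$}\label{lead}
In this subsection $B$ is any standard algebra, and $R$ is the polynomial ring in
some pairwise commuting generators $z_i$. Call the other generators $\xi_j$. The
relations give automorphisms $\sigma_j$ of $R$ with
$$\xi_jc-\sigma_j(c)\xi_j\in R\quad(c\in R),\qquad \sigma_j(z_i)\in K^*z_i+K .$$
We assume that the $\sigma_j$ commute, and use the multi-index notation $\xi^a$,
$\sigma^a$. The map $\sigma^a$ sends a monomial to a nonzero multiple of itself
plus proper divisors. So it preserves leading monomials.

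A {\em position} is a vector $\mu=\xi^ae_l$. The positions form an $R$-basis of
$B^s$. Fix a monomial order on them. Order the monomials $z^e\mu$ first by $\mu$
and then by $z^e$. For $N=B^s/J$ put
$$\lid(\mu)=\{c\in R:\ c\mu+(\text{terms in lower positions})\in J
\text{ for some choice of these terms}\}.$$
Let $N(\mu)$ and $N(\mu^-)$ be the images in $N$ of the $R$-spans of the positions
$\le\mu$ and $<\mu$. Then
\begin{equation}\label{gr}
N(\mu)/N(\mu^-)\cong R/\lid(\mu).
\end{equation}
The zeros of $\lid(\mu)$ are the points at which the equations $J$ fail to express
the term $\mu$ through lower terms. They play the role of singularities.

\begin{Proposition}\label{fin}
One can compute a finite set $\mathcal A$ of ideals of $R$ such that
$\sigma^{-a}\lid(\xi^ae_l)\in\mathcal A$ for every position $\xi^ae_l$.
\end{Proposition}
\pf Let $G$ be a Gr\"obner basis of $J$. Write $g\in G$ as $c_g\mu_g$ plus terms in
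lower positions, where $\mu_g=\xi^{a_g}e_{l_g}$. Suppose that $\mu_g$ divides
$\mu=\xi^ae_l$. Then $\xi^{a-a_g}g$ has leading position $\mu$, with coefficient in
$K^*\sigma^{a-a_g}(c_g)$. So $\sigma^{a-a_g}(c_g)\in\lid(\mu)$.

These elements generate $\lid(\mu)$. Indeed, let $0\ne c\in\lid(\mu)$. Then
$\lm(c)\mu$ is divisible by some $\lm(c_g)\mu_g$. Subtracting from $c$ a multiple
of $\sigma^{a-a_g}(c_g)$ lowers its leading monomial, and we conclude by
induction.

So we may take for $\mathcal A$ the ideals generated by the subsets of
$\{\sigma^{-a_g}(c_g):g\in G\}$.\qed

Recall that $\Ass M$ is the set of prime ideals of $R$ that are annihilators of
elements of the $R$-module $M$. Let $\cP$ be the set of nonzero primes in
$\bigcup_{\mathfrak a\in\mathcal A}\Ass(R/\mathfrak a)$. It is finite, and it is
computable by primary decomposition \cite{GTZ}.

\begin{Proposition}\label{loc}
Let $0\neq\p\in\Ass N$. There is a position $\mu=\xi^ae_l$ such that
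$$\lid(\mu)\ne R,\qquad \sigma^{-a}\p\in\cP,\qquad \p\in\Ass N(\mu).$$
\end{Proposition}
\pf Let $y\in N$ have annihilator $\p$. For every $c\notin\p$, the element $cy$
has annihilator $\p$ too; in particular it is nonzero. Choose $\mu$ minimal such
that $cy\in N(\mu)$ for some $c\notin\p$. Then $\p\in\Ass N(\mu)$.

The class of $cy$ in the quotient (\ref{gr}) is killed by $\p$. By the minimality
of $\mu$, it is killed by no element outside $\p$. Thus $\p\in\Ass(R/\lid(\mu))$.
Now apply $\sigma^{-a}$ and Proposition~\ref{fin}.\qed

\begin{Example}\label{exD}
Let $A=R[E_1,\dots,E_r]$ with ordinary shifts and $r\ge2$, and let $J=Ac$ for some
$c\in\Z[z]$. Then $\lid(E^g)=(c(z+g))$. The origin is a zero of this ideal if and
only if $c(g)=0$, and by Matiyasevich's theorem the existence of such a $g$ is
undecidable. But a maximal ideal is never associated to a principal ideal when
$r\ge2$. So Proposition~\ref{loc} disregards all these positions.
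\end{Example}

\subsection{The sets $D(\p,\p')$}
We return to the algebra $A$. For $g\in\Z^m$ let $\sigma^g$ be the automorphism of
$R$ induced by $E^g$. For nonzero primes $\p,\p'$ put
$$D(\p,\p')=\{g\in\Z^m:\sigma^g\p'=\p\},\qquad \Lambda(\p)=D(\p,\p).$$
The set $D(\p,\p')$ is empty or a coset of $\Lambda(\p)$.

\begin{Proposition}\label{stab}
The set $D(\p,\p')$ is computable, and $\Lambda(\p)$ is a direct summand of
$\Z^m$. One can find a nonzero $\pi\in\p$ with $\sigma^g\pi\in K^*\pi$ for all
$g\in\Lambda(\p)$.
\end{Proposition}
\pf Let $f$ run through the reduced Gr\"obner basis of $\p'$. The map $\sigma^g$
preserves leading monomials, and each monomial of $\sigma^gf$ divides a monomial
of $f$. So the $\sigma^gf$, made monic, form the reduced Gr\"obner basis of
$\sigma^g\p'$. Therefore $g\in D(\p,\p')$ if and only if the reduced bases of
$\p'$ and $\p$ have the same leading monomials, and each $\sigma^gf$ is
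proportional to the corresponding basis element $f^*$ of $\p$. In particular, any
element of the reduced basis of $\p$ can serve as $\pi$.

Write $g=(g',g'')$, separating the shifts from the $q$-shifts. Write
$f=\sum_uf_uw^u$, where $w$ is the tuple of $q$-shift variables and the $f_u$ are
nonzero and free of $w$. Expand $f^*$ in the same way. The polynomials $\sigma^gf$
and $f^*$ are proportional if and only if the same exponents $u$ occur in both,
and
$$\sigma^{g'}\Big(\frac{f_u}{\lc f_u}\Big)=\frac{f^*_u}{\lc f^*_u},\qquad
q^{(u-u_0)\cdot g''}=\frac{\lc f_u^*\,\lc f_{u_0}}{\lc f_u\,\lc f^*_{u_0}}$$
for all these $u$, where $u_0$ is a fixed one of them.

The equations of the second kind are inconsistent, or they amount to linear
equations for $g''$ over $\Z$. Read those of the first kind as polynomial
equations for a vector $g'$ over $\bar K$. Their solution set is empty or a coset
of an algebraic subgroup of a vector group. In characteristic $0$ such a coset is
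an affine subspace. Computing a radical gives linear equations for it over $K$.
Expanding their coefficients in a basis over $\Q$ gives linear equations over
$\Q$ with the same integer solutions.

Thus $D(\p,\p')$ is the set of integer solutions of a computable linear system
over $\Q$. For $\p'=\p$ the system is homogeneous, so $\Z^m/\Lambda(\p)$ is
torsion-free.\qed

\section{Computing a contraction; algorithms}
\subsection{The dispersion of a prime}
In this subsection and the next, all the $E_i$ are invertible in $A$. Let $N$ be a
finitely presented $A$-module, and let $\p$ be a nonzero prime of $R$.

Choose a basis $g_1,\dots,g_m$ of $\Z^m$ such that $g_{k+1},\dots,g_m$ is a basis
of $\Lambda(\p)$. For a coset $\Gamma$ of $\Lambda(\p)$ put
$$|\Gamma|=|h_1|+\dots+|h_k|,\qquad\text{where }\ \textstyle\sum_j h_jg_j\in\Gamma .$$
Let $B$ be the standard algebra generated by $R$, the derivations, and commuting
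elements $S_j,T_j$ $(1\le j\le m)$ that act on $R$ as $\sigma^{g_j}$ and
$\sigma^{-g_j}$. Then $A$ is the quotient of $B$ by the central elements
$S_jT_j-1$. Rewrite the presentation of $N$ as $B^s/J$.

Declare $S_1,T_1,\dots,S_k,T_k$ to be the outer generators. Order the positions so
that outer degrees are compared first. Let $\cP'$ be the set of primes that
Section~\ref{lead} attaches to this presentation and this order.

\begin{defi}
The {\em dispersion} of $\p$ is the largest $|D(\p,\p')|$, taken over those
$\p'\in\cP'$ for which $D(\p,\p')\neq\emptyset$. It is $0$ if there is no such
$\p'$.
\end{defi}

\begin{Proposition}\label{disp}
Let $d$ be the dispersion of $\p$. If $\p\in\Ass N$, then $\p\in\Ass N_d$.
\end{Proposition}
\pf Let $\mu$ be the position given by Proposition~\ref{loc}. Let $a_j,b_j$ be the
exponents of $S_j,T_j$ in $\mu$. We have $(S_jT_j-1)\nu\in J$ for every position
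$\nu$, whereas $\lid(\mu)\ne R$. So $S_jT_j$ does not divide $\mu$, and the outer
degree of $\mu$ is $\sum_{j\le k}|a_j-b_j|$.

Put $g=\sum_j(a_j-b_j)g_j$. Then $\p'=\sigma^{-g}\p$ lies in $\cP'$, and
$g\in D(\p,\p')$. Hence the outer degree of $\mu$ equals $|D(\p,\p')|$, which is
at most $d$. It follows that $N(\mu)\subset N_d$.\qed

The module $N_d$ is usually not finitely generated over $R$. It is finitely
generated over the algebra $B'$ generated by $R$, the derivations, and the
$S_j,T_j$ with $j>k$. For the polynomial $\pi$ of Proposition~\ref{stab} there are
$c_j\in K^*$ with
\begin{equation}\label{semi}
S_j\pi=c_j\pi S_j,\qquad T_j\pi=c_j^{-1}\pi T_j\qquad(j>k).
\end{equation}

\begin{Proposition}\label{pitor}
Given a finitely presented $B'$-module $M$, one can find a nonzero element of $M$
killed by a power of $\pi$, or prove that there is none.
\end{Proposition}
\pf If there are no derivations, then $\pi B'=B'\pi$ by (\ref{semi}), and
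Proposition~\ref{normal} applies. The general case is proved in the appendix.\qed

\subsection{Invertible shifts}
\noindent{\bf Algorithm {\tt torsion}.}\\
{\bf Input:} A finitely presented $A$-module $N$.\\
{\bf Output:} A nonzero element of $\tor(N)$, or ``none''.
\begin{enumerate}
\item Compute the set $\cP$ of Section~\ref{lead}, for any order on the positions.
\item For each $\p\in\cP$:
\begin{enumerate}
\item compute $\Lambda(\p)$, the polynomial $\pi$, and the dispersion $d$ of $\p$;
\item compute a presentation of $N_d$ by Proposition~\ref{elim};
\item if $N_d$ has a nonzero element killed by a power of $\pi$, return one.
\end{enumerate}
\item Return ``none''.
\end{enumerate}

\noindent{\bf Algorithm {\tt closure}.}\\
{\bf Input:} Generators of $J\subset A^s$.\\
{\bf Output:} Generators of $\cl(J)$.
\begin{enumerate}
\item Apply {\tt torsion} to $A^s/J$. If the answer is ``none'', return $J$.
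\item Otherwise add to $J$ a representative of the element found, and go to step 1.
\end{enumerate}

\begin{Theorem}\label{inv}
If all the $E_i$ are invertible, both algorithms terminate and are correct.
\end{Theorem}
\pf An element returned by {\tt torsion} is a nonzero element of $\tor(N)$.
Conversely, suppose that $\tor(N)\ne0$. Since $R$ is Noetherian, $\Ass N$ contains
a nonzero prime. Each $E^g$ acts bijectively on $N$, so $\Ass N$ is stable under
$\sigma^g$. By Proposition~\ref{loc} it therefore contains some $\p\in\cP$. By
Proposition~\ref{disp}, the corresponding $N_d$ has a nonzero element killed by
$\p$, and hence by $\pi$. So step 2 returns an element.

Each pass through {\tt closure} strictly enlarges $J$ and leaves $\cl(J)$
unchanged. The process stops because $A^s$ is Noetherian, and at that point
$J=\cl(J)$.\qed

\begin{Example}\label{exP}
Let $J$ be generated by the two recurrences of the binomial coefficient,
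$$L_1=(x-y+1)E_x-(x+1),\qquad L_2=(y+1)E_y-(x-y).$$
Pascal's operator $P=E_xE_y-E_y-1$ satisfies
$$(x-y)P=E_yL_1+L_2,\qquad (y+1)P=E_xL_2+L_1-L_2 .$$
So $P\in\cl(J)$. The function on $\Z^2$ that equals $\binom xy$ for $0\le y\le x$,
and $0$ elsewhere, is killed by $L_1$ and $L_2$. Applying $P$ to it gives $1$ at
$(-1,-1)$, so $P\notin J$. Thus the class of $P$ has the maximal ideal
$(x+1,y+1)$ as its annihilator. This is why $\cP$ must contain primes of all
heights, and not only factors of leading coefficients.
\end{Example}

\subsection{Shifts that are not invertible}
\begin{Theorem}\label{main}
(The main theorem.) For every algebra $A$ as in Section~1, there is an algorithm
that takes generators of a submodule $I\subset A(z)^s$ and returns generators of
$I\cap A^s$.
\end{Theorem}
\pf We must compute $\tor(N)$ for $N=A^s/J$. We use induction on the number of
$E_i$ that are not invertible in $A$. If there are none, Theorem~\ref{inv}
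applies. Otherwise let $E$ be one of them.

By Proposition~\ref{normal} we can compute the kernel $Z_e$ of $E^e$ on $N$. Since
$N$ is Noetherian, we find $e\ge1$ with $Z_e=Z_{e+1}$. Then $Z_e$ is the kernel of
$N\to N[E^{-1}]$, and $Z_e\cap E^eN=0$. So the map
$$N\longrightarrow N[E^{-1}]\oplus N/E^eN$$
is injective. An element of $N$ is therefore torsion if and only if both of its
images are.

The module $N[E^{-1}]$ has the same presentation over $A[E^{-1}]$, so its torsion
is computable by induction. The preimage of that torsion in $A^s$ is given by
Proposition~\ref{elim}, with the outer generator $\bar E$ and $d=0$.

Next let $A'$ be the algebra obtained from $A$ by omitting $E$, keeping its
variable. Proposition~\ref{elim}, with the outer generator $E$ and $d=e-1$, gives
a finite presentation of $N/E^eN$ over $A'$. Torsion depends only on the
$R$-module structure, so $\tor(N/E^eN)$ is also computable by induction. Its
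preimage in $A^s$ is generated by $J$, the $E^ee_l$, and representatives of its
generators.

The intersection of the two preimages is $\cl(J)$.\qed

\section{Applications, previous work, and a conjecture}\label{appl}
\subsection{Two decision problems}
Let $I\subset A(z)$ be a left ideal, and suppose that $A$ contains no inverses.

To sum over a variable, Sister Celine's method looks for a nonzero operator in $I$
whose coefficients do not involve that variable. It tries larger and larger
supports, and runs forever if no such operator exists. We can now compute
$I\cap A$ and apply Proposition~\ref{elim}, with $d=0$ and with the summation
variables as outer generators. This gives generators for all such operators with
polynomial coefficients. In particular, their existence is decidable, for any
number of summation variables.

Similarly, a Gr\"obner basis of $I\cap A$ for a degree order gives the
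Gelfand--Kirillov dimension of $A/(I\cap A)$, see \cite{BGV}. So one can decide
whether this module is holonomic. For hypergeometric terms, criteria for these
properties follow from the work on the Wilf--Zeilberger conjecture \cite{AP,Hou}.
The procedures above apply to systems of any rank.

\subsection{Krattenthaler's conjecture}
Over $\Z$ one must remove constant factors from a leading coefficient as well as
apparent singularities. Krattenthaler conjectured the case $\cO=\Z$ of the
following theorem; see \cite{Zh1,Zh2}. We put all terms of a sequence with
negative index equal to $0$.

\begin{Theorem}\label{kratt}
Let $\cO$ be a Noetherian domain of characteristic $0$. Let $a$ and $b$ be
sequences in a field containing $\cO$, with
$$na_n=\sum_{i=1}^{d}\alpha_i(n)a_{n-i},\qquad
nb_n=\sum_{i=1}^{d}\beta_i(n)b_{n-i}\qquad(n\ge1),$$
where $\alpha_i,\beta_i\in\cO[n]$. Then $c_n=n!\,a_nb_n$ satisfies a recurrence
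$$nc_n=\sum_{i=1}^{d'}\gamma_i(n)c_{n-i}\qquad(n\ge1)$$
with $\gamma_i\in\cO[n]$. If the hypothesis holds only for large $n$, then so does
the conclusion.
\end{Theorem}
\pf The Weyl algebra $W=\cO\langle x,\partial\rangle$ is Noetherian. It acts on
sequences $(u_n)_{n\ge0}$, and on their germs at infinity, by
$$(\partial u)_n=u_{n+1},\qquad (xu)_n=nu_{n-1}.$$
We use germs for the last assertion; the proof is otherwise the same. The element
$\theta=x\partial$ acts as multiplication by $n$. For termwise products we have
\begin{equation}\label{prod}
\partial(uv)=(\partial u)(\partial v),\qquad (xu)v=x(u\,\partial v).
\end{equation}
Put $W^+=\sum_{k\ge0}\cO[\theta]x^k$. Then
$W=W^++\sum_{j\ge1}\cO[\theta]\partial^j$.

Let $\tilde a_n=n!\,a_n$, and define $\tilde b,\tilde c$ in the same way, so that
$\tilde c=\tilde a\tilde b$. The recurrence for $a$ says that
$\partial\tilde a=\sum_i\alpha_i(\theta+1)x^{i-1}\tilde a$, and similarly for $b$.
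Likewise, the assertion to be proved is $\partial\tilde c\in W^+\tilde c$.

\medskip\noindent{\em Step 1: a larger module.}
Since $\partial x=\theta+1$, the module $\sum_{i<d}\cO[\theta]x^i\tilde a$ is
stable under $\partial$. The same holds for $\tilde b$. By (\ref{prod}), so is
$$G=\sum_{0\le i,j<d}\cO[\theta]\,(x^i\tilde a)(x^j\tilde b).$$
Put $M=WG=\sum_kx^kG$. This is a finitely generated $W$-module. It is also the
union of the $\partial$-stable, finitely generated $\cO[\theta]$-modules
$G+xG+\dots+x^kG$.

We have $\theta G\subset xG$. By (\ref{prod}),
$(x^i\tilde a)(x^j\tilde b)\in xG$ whenever $i+j>0$. Hence
\begin{equation}\label{gen}
M=\cO\tilde c+xM .
\end{equation}

\noindent{\em Step 2: $x$ is injective on $Q=M/W\tilde c$.}
Let $Q_0$ be the $\Z$-torsion submodule of $Q$. Suppose that $xy=0$ for some
nonzero $y\in Q/Q_0$, and put $y_k=\partial^ky$. Then
$$xy_{k+1}=\theta y_k=-(k+1)y_k,$$
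so no $y_k$ is zero. All the $y_k$ lie in one finitely generated
$\cO[\theta]$-module. Hence some $y_k$ is an $\cO[\theta]$-combination of
$y_0,\dots,y_{k-1}$. The operator $(\theta+1)\cdots(\theta+k)$ kills this
combination, but it multiplies $y_k$ by $\pm k!$. This is a contradiction, so $x$
is injective on $Q/Q_0$.

By (\ref{gen}) we have $Q=xQ$. With the injectivity just proved, this gives
$Q_0=xQ_0$. The $W$-module $Q_0$ is finitely generated, so it is killed by an
integer $h>0$. Since $[\partial,x^h]=hx^{h-1}$, the element $x^h$ acts on $Q_0$ as
a $W$-endomorphism. A surjective endomorphism of a Noetherian module is
injective. So $x$ is injective on $Q_0$, and hence on $Q$.

\medskip\noindent{\em Step 3: conclusion.}
Put $V=W\tilde c$. Step 2 gives $V\cap xM=xV$, so (\ref{gen}) yields
$V=\cO\tilde c+xV$. By iteration, $V=W^+\tilde c+x^kV$ for every $k$.

The module $\sum_j\cO[\theta]\partial^j\tilde c$ lies in $G$, so it is generated
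by the terms with $j\le k$, for some $k$. For such $j$ we have
$x^k\partial^j\in W^+$. Therefore $x^kV\subset W^+\tilde c$. It follows that
$V=W^+\tilde c$, and in particular $\partial\tilde c\in W^+\tilde c$.\qed

\begin{Example}
For a finite group $H$, the numbers $a_n=|{\rm Hom}(H,S_n)|/n!$ satisfy
$na_n=\sum_is_ia_{n-i}$, where $s_i$ is the number of subgroups of index $i$. If
$b$ belongs to a second finite group, then $c$ belongs to the free product. For
two groups of order $2$ we have $na_n=a_{n-1}+a_{n-2}$ and $b=a$, and one finds
$$nc_n=nc_{n-1}+nc_{n-2}-(n-2)c_{n-3}.$$
\end{Example}

\subsection{Previous work}
For one shift, desingularization with orders bounded by the dispersion is due to
Abramov and van Hoeij \cite{AH} and to Abramov, Barkatou and van Hoeij \cite{ABH}.
It was developed further in \cite{CJKS}, and for first order systems in \cite{BJ}.
Zhang \cite{Zh1} used these bounds to compute contractions in one variable, also
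over $\Z$. Koutschan and Zhang \cite{KZ} treated one $q$-shift. In the case of one
shift every nonzero prime is maximal and has trivial stabilizer, and
Proposition~\ref{disp} is a dispersion bound of the usual kind.

In several variables, the purely differential case is covered by Tsai's work
\cite{Ts2}, and we claim nothing new for it. Apparent singularities of
differential systems are studied in \cite{CKLZ}. Closures with respect to central
multiplicative sets are treated in \cite{HL}, and Proposition~\ref{normal} is a
routine tool of that kind.

Several of our ingredients have known relatives. Filtering a module by shifted
copies of finitely many cyclic modules goes back to P.~Hall \cite{Ha}. Orbits of
associated primes and their stabilizers are standard in the theory of polycyclic
group rings \cite{Br}. Shift equivalence of polynomials is tested in \cite{DOS},
and stabilizers of polynomials are used for rational summation in \cite{CDF}. The
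appendix uses the graph embedding and integer roots in the way familiar from
algorithms for $b$-functions \cite{Oa}. What is added here is the dispersion bound
for primes of any height, and its use as a test for torsion.

\subsection{A conjecture}
Our termination proof rests on the ascending chain condition, and gives no bound
on the number of passes through {\tt closure}.

No bound on the output can depend only on the degrees of the input. Let $I$ be
generated by $(z-h)E-(z+1)$, where $h$ is a positive integer. This is the
annihilator of $f=z(z-1)\cdots(z-h)$, so it contains $(E-1)^{h+2}$. Consider the
sequence equal to $f$ for $z\ge0$ and to $0$ for $z<0$. It is killed by every
element of $I\cap A$ of order at most $h+1$, but not by $(E-1)^{h+2}$. So any
generating set contains an operator of order at least $h+2$.

\medskip\noindent{\bf Conjecture:} For $K=\Q$, the contraction has generators whose
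total degrees are bounded by a tower of exponentials of fixed height in the bit
size of the input.

\section*{Appendix: Derivations}
We prove Proposition~\ref{pitor} when $B'$ contains derivations. The plan is to
turn $\pi$ into a new variable $t$, and then to apply Proposition~\ref{loc} to the
Euler operator of $t$.

\medskip\noindent{\em Step 1: the graph of $\pi$.}
Let $C$ be the standard algebra obtained from $B'$ by adjoining $t$ and $\tau$.
These commute with $R$ and with the $\partial_i$, and satisfy
$$\tau t-t\tau=1,\qquad S_jt=c_jtS_j,\qquad S_j\tau=c_j^{-1}\tau S_j ,$$
with the reciprocal constants for $T_j$. If $M=(B')^s/J$, put
$$M[\tau]=C^s\Big/\Big(CJ+\sum_lCte_l\Big)=\bigoplus_{i\ge0}\tau^iM .$$
On this module $t$ acts as $-d/d\tau$.

Put $\pi_i=\partial\pi/\partial z_i$. These polynomials satisfy (\ref{semi}) with
the same constants as $\pi$. Hence the substitution
$$t\mapsto t+\pi,\qquad \partial_i\mapsto\partial_i-\pi_i\tau,$$
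with all other generators fixed, preserves the relations of $C$. It is an
automorphism, whose inverse is obtained by changing $\pi$ to $-\pi$. Let $M'$ be
$M[\tau]$ with the action twisted by this automorphism. A presentation of $M'$ is
obtained by applying the inverse to the relations of $M[\tau]$.

On $M'$ the element $t$ acts as $\pi-d/d\tau$. So $y=\sum\tau^iy_i$ is killed by
$t$ if and only if $y_i=\pi^iy_0/i!$ for all $i$. As the sum is finite,
$y\mapsto y_0$ is a bijection from the kernel of $t$ onto the set of elements of
$M$ killed by a power of $\pi$. Since $\tau$ is injective on $M'$, the kernel of
$t$ is also the kernel of $\tau t$.

\medskip\noindent{\em Step 2: a dispersion bound for $\tau t$.}
Adjoin to $C$ a central indeterminate $\eta$, which acts as $0$ on $M'$, and put
$\theta=\tau t+\eta$. Then $C[\eta]$ is standard with respect to $\theta$ and the
generators of $C$. Indeed,
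$$t\theta=(\theta-1)t,\qquad \tau\theta=(\theta+1)\tau,$$
and $\theta$ commutes with $B'$.

Apply Section~\ref{lead} to $M'$, with $K[\theta]$ as the coefficient ring and all
other generators as the $\xi_j$. Declare $t$ and $\tau$ outer, and compare outer
degrees first. Let $\cP$ be the resulting finite set of primes of $K[\theta]$. Let
$d$ be the largest $|h|$ such that $h\in\Z$ and $(\theta+h)\in\cP$, with $d=0$ if
there is no such $h$.

Suppose that $\theta$ has a nonzero kernel on $M'$. Then $(\theta)\in\Ass M'$. Let
$\mu$ be the position given by Proposition~\ref{loc}, and let $a,b$ be the
exponents of $t,\tau$ in $\mu$. The central element $\theta-\tau t$ kills $M'$,
and $\lid(\mu)$ is a proper ideal. So $t\tau$ does not divide $\mu$, and the outer
degree of $\mu$ is $|a-b|$. Moreover $(\theta+a-b)\in\cP$, so $|a-b|\le d$. Hence
$\theta$ already has a nonzero kernel on $M'_d$.

By Proposition~\ref{elim}, $M'_d$ has a computable presentation over $B'[\theta]$.
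There $\theta$ is central, so Proposition~\ref{normal} computes its kernel. If
this kernel is zero, no nonzero element of $M$ is killed by a power of $\pi$.
Otherwise any nonzero $y$ in it gives the required element $y_0$.\qed

\end{document}
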